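\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\af}{\mathrm{af}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Almost-bosonic anyons down to the vortex scale]{The almost-bosonic anyon gas: local density approximation down to the vortex scale}
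\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The average-field functional for almost-bosonic anyons couples a wave function to a magnetic field proportional to its own density. Correggi, Lundholm and Rougerie showed that a Thomas--Fermi theory describes its ground states at large flux $\beta$, to leading order and on the scale of the whole cloud. We prove that the density follows the Thomas--Fermi profile on all scales much larger than the expected vortex spacing, that it fails to do so on much smaller scales, and that the relative error in the energy is $O(\beta^{-2/5})$. For the homogeneous gas we show that the remainder in the thermodynamic limit is at most of the order of the perimeter, and that the effective coupling constant exceeds the constant-field value $2\pi$ by at least half a percent.
\end{abstract}

\maketitle
\tableofcontents

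\section{Introduction}

A gas of many anyons with exchange phase close to that of bosons can be described by one wave function $u\in H^1(\R^2)$, with $\int|u|^2=1$, and by the average-field energy
\begin{equation}\label{eq:af}
\mathcal E^{\af}_\beta[u]:=\int_{\R^2}\Big(\big|(\nabla+i\beta\bA[|u|^2])u\big|^2+V|u|^2\Big),
\qquad \bA[\varrho]:=\frac{x^\perp}{|x|^2}*\varrho .
\end{equation}
Here $V$ is a trap and $\beta>0$ is the scaled statistics parameter. Since $\curl\bA[\varrho]=2\pi\varrho$, the gas moves in a magnetic field that it generates itself. The functional was derived from a many-body model in \cite{LR}; see \cite{Vi,AEG} for later developments.

Correggi, Lundholm and Rougerie \cite{CLR} studied the regime $\beta\to\infty$. They proved that the homogeneous gas of density $\rho$ has a thermodynamic energy per unit area $e(1,1)\beta\rho^2$, with $e(1,1)\ge2\pi$. They deduced that the trapped gas is governed by a Thomas--Fermi (TF) functional with coupling constant $\beta e(1,1)$: the ratio of the two energies tends to one, and the densities are weakly close on the scale of the cloud. They also made three predictions.
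\begin{enumerate}
\item[(a)] In a box of side $L$, the remainder in the thermodynamic limit should be of order $L$. Their estimate is $O(L^{12/7+\eps})$ \cite[Remark 2.2]{CLR}.
\item[(b)] The inequality $e(1,1)\ge2\pi$ should be strict \cite[Section 2.1]{CLR}.
\item[(c)] The density should be close to the TF one on all scales above the expected spacing of the vortices, and on no scale below it \cite[Remarks 2.5 and 2.6]{CLR}.
\end{enumerate}

To our knowledge, the best result towards (c) is \cite[Proposition 2.3]{CLR2}. It concerns a flat container, where the expected spacing is $\beta^{-1/2}$, and reaches the scales $\beta^{-\eta}$ with $\eta<1/14$. The evidence for (b) has been numerical: the simulations of \cite{CDLR} display vortex lattices and give $e(1,1)\approx1.18\times2\pi$, and \cite{AEG,KLN,Le} extend this picture to models with a contact interaction. For a prescribed constant field the analogous quantity is the Abrikosov constant. The recent progress on it (see \cite{DS}) concerns the lowest Landau level and is not used here.

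In this paper we prove the bound $O(L)$ in (a), as well as (b) and (c). We also obtain a rate of convergence for the energy of the trapped gas.

The main obstacle to (a) and (c) is that multiplying $u$ by a cut-off function removes mass, and therefore changes the magnetic field. We localize in another way. The relation $\curl\bA=2\pi|u|^2$ is preserved if $\bA$ is pulled back as a one-form and $u$ as the square root of a density. If the Jacobian of the map vanishes on a curve, the pulled-back function vanishes on that curve, no mass is lost, and the cost is linear in the nearby energy and mass. Pulling back by conformal maps, in turn, absorbs the slope of the trap.

The covariance of the Chern--Simons constraint under changes of variables is classical. So are the conformal structure of the self-dual equations \cite{JP} and the use of conformal maps to bend a crystal \cite{RP}. We take the decoupling of subdomains by gauge transformations from \cite{CLR}. Proving uniform distribution by comparing boundary conditions is an idea of Alberti, Choksi and Otto \cite{ACO}, developed further in \cite{RNS,AS,BJO}. Our iterations are versions of Widman's hole filling \cite{Wi}.

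\medskip

Section \ref{sec:results} contains the statements. The homogeneous gas is treated in Section \ref{sec:hom} and the trapped gas in Section \ref{sec:trap}. Appendix \ref{sec:holes} gives the compactness argument behind the negative part of (c).

\section{Main results}\label{sec:results}

Squares are open and may have any position and orientation. We write $\av{f}_Q$ for the mean of $f$ over $Q$, and $B_r$ for the disk of radius $r$ centered at the origin.

\subsection{The homogeneous gas}

Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain. The Neumann energy is
\[
E(\Omega,\beta,M):=\inf\Big\{\int_\Omega\big|(\nabla+i\beta\bA[|u|^2\one_\Omega])u\big|^2:\ u\in H^1(\Omega),\ \int_\Omega|u|^2=M\Big\},
\]
and the Dirichlet energy $E_0(\Omega,\beta,M)$ is the same infimum over $H^1_0(\Omega)$. The symbol $E_\#$ stands for either one. By \cite[Theorem 2.1]{CLR} there is a universal constant $e_*:=e(1,1)\in[2\pi,\infty)$ such that
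\begin{equation}\label{eq:CLR}
\lim_{L\to\infty}\frac{E_\#(L\Omega,\beta,\rho L^2|\Omega|)}{L^2|\Omega|}=e_*\beta\rho^2\qquad(\beta,\rho\ge0).
\end{equation}

\begin{theorem}[\textbf{Remainder in the thermodynamic limit}]\label{thm:surface}\mbox{}\\
There is a constant $C_\Omega$ such that, whenever $\beta\rho L^2\ge1$,
\[
\big|E_\#(L\Omega,\beta,\rho L^2|\Omega|)-e_*\beta\rho^2L^2|\Omega|\big|\le C_\Omega\,\beta^{1/2}\rho^{3/2}L .
\]
If $\Omega$ is a square and $\beta,\rho>0$ are fixed, the Neumann and Dirichlet remainders cannot both be $o(L)$.
\end{theorem}

\begin{theorem}[\textbf{Uniformity of the density}]\label{thm:flat}\mbox{}\\
Let $\Omega'\Subset\Omega$. There is a constant $C$ such that, for $\beta$ large, for every minimizer $u$ of $E_\#(\Omega,\beta,1)$ and every square $Q\subset\Omega'$ of side $\ell\beta^{-1/2}$ with $\ell\ge1$,
\[
\big|\av{|u|^2}_Q-|\Omega|^{-1}\big|\le C\ell^{-1/2}.
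\]
\end{theorem}

\begin{theorem}[\textbf{The coupling constant exceeds $2\pi$}]\label{thm:strict}\mbox{}\\
We have $e(1,1)\ge2\pi\big(1+\frac1{200}\big)$.
\end{theorem}

\begin{remark}[Origin of the gap]\mbox{}\\
The bound $e_*\ge2\pi$ follows from the magnetic $L^4$ inequality in \eqref{eq:basic} below and from Jensen's inequality. The former is sharp at large flux \cite{ALN}. We show that the two cannot be nearly saturated by the same function. The resulting gap is far below the numerical one, and we do not determine $e_*$.\hfill$\diamond$
\end{remark}

\subsection{The trapped gas}

We assume that
\begin{equation}\label{eq:V}
V\in C^2(\R^2)\ \text{is homogeneous of degree } s\ge2,\qquad V(x)>0\ \text{for } x\ne0 .
\end{equation}
This covers all the potentials of \cite[Theorem 2.3]{CLR}. Let $E^{\af}_\beta$ be the minimum of \eqref{eq:af} at unit mass. Like the energies $E_\#$, it is attained \cite[Proposition A.1]{CLR}. Let $E^{\TF}_\beta$ be the minimum of $\int(\beta e_*\varrho^2+V\varrho)$ over probability densities, and $\varrho^{\TF}_\beta$ the minimizer. For some $\lambda>0$,
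\[
E^{\TF}_\beta=\beta^{\frac s{s+2}}E^{\TF}_1,\qquad
\varrho^{\TF}_\beta(x)=\beta^{-\frac2{s+2}}\varrho^{\TF}_1\big(\beta^{-\frac1{s+2}}x\big),\qquad
\varrho^{\TF}_1=\frac{(\lambda-V)_+}{2e_*}.
\]
The cloud thus has size $\beta^{1/(s+2)}$, while the expected spacing of the vortices is
\[
\xi_\beta:=\beta^{-\frac{s}{2(s+2)}} .
\]

\begin{theorem}[\textbf{Local density approximation down to the vortex scale}]\label{thm:main}\mbox{}\\
Assume \eqref{eq:V} and fix $r>0$. There are $C,\beta_0$ such that the following holds for $\beta\ge\beta_0$ and every minimizer $u^{\af}$. Write $\varrho^{\af}:=|u^{\af}|^2$ and $\tau^{\af}:=|(\nabla+i\beta\bA[\varrho^{\af}])u^{\af}|^2$.
\begin{enumerate}
\item[(i)] The energy satisfies
\[
\big|E^{\af}_\beta/E^{\TF}_\beta-1\big|\le C\beta^{-2/5}.
\]
\item[(ii)] For every square $Q\subset B_{r\beta^{1/(s+2)}}$ of side $\ell\xi_\beta$ with $\ell\ge1$,
\[
\beta^{\frac2{s+2}}\big|\av{\varrho^{\af}-\varrho^{\TF}_\beta}_Q\big|
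+\beta^{\frac{2-s}{s+2}}\big|\av{\tau^{\af}-\beta e_*(\varrho^{\TF}_\beta)^2}_Q\big|
\le C\big(\ell^{-1/2}+\beta^{-1/6}\big).
\]
\item[(iii)] For every $\eps>0$ there are $\ell_\eps,h_\eps>0$, depending only on $\eps,V,r$, with the following property. For each $0<h\le h_\eps$, every square of side $\ell_\eps\xi_\beta$ in $B_{r\beta^{1/(s+2)}}$ contains a square $q$ of side $h\xi_\beta$ with $\av{\varrho^{\af}}_q\le\eps\beta^{-2/(s+2)}$.
\end{enumerate}
\end{theorem}

\begin{remark}[What is optimal]\mbox{}\\
Part (ii) gives convergence on each individual square of side $\gg\xi_\beta$, including those at the edge of the cloud. By (iii), convergence fails throughout the bulk for squares of side $\ll\xi_\beta$. The length scale is therefore optimal. We do not claim that the exponents in (i) and (ii) are, and we do not prove that the vortices form a lattice.\hfill$\diamond$
\end{remark}

\section{Proofs for the homogeneous gas}\label{sec:hom}

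The scaling law $E_\#(\Omega,\beta,M)=a^{-2}E_\#(b\Omega,\beta/(ab)^2,(ab)^2M)$, valid for $a,b>0$ \cite[Lemma 3.4]{CLR}, lets us set $\beta=1$. A \emph{state} is any $u\in H^1(\R^2)$, of arbitrary mass. Functions in $H^1_0(U)$ are extended by zero. We put
\[
\rho_u:=|u|^2,\qquad\tau_u:=\big|(\nabla+i\bA[\rho_u])u\big|^2 .
\]
The field $\bA[\rho_u]$ is bounded and continuous, because $\rho_u\in L^1\cap L^4$. By \cite[Lemma 3.2]{CLR} and the pointwise diamagnetic inequality,
\begin{equation}\label{eq:basic}
\int\tau_u\ge2\pi\int\rho_u^2\quad\text{for }u\in H^1_0(\Omega),\qquad
\tau_u\ge\big|\nabla|u|\big|^2\quad\text{for all states.}
\end{equation}

It is convenient to fix a chemical potential rather than the mass. The pressure of the gas is $p(\mu):=\mu_+^2/(4e_*)$. With $\mu_-:=\max(-\mu,0)$, it satisfies
\begin{equation}\label{eq:p}
e_*a^2-\mu a+p(\mu)=e_*\big(a-p'(\mu)\big)^2+\mu_-a,\qquad 0\le p(\mu+t)-p(\mu)-tp'(\mu)\le t^2 .
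\end{equation}
For a real function $\mu$ we define the \emph{excess} and its Neumann and Dirichlet infima,
\begin{gather*}
X_\mu[u;U]:=\int_U\big(\tau_u-\mu\rho_u+p(\mu)\big),\\
\cN(U,\mu):=\inf_{u\in H^1(\R^2)}X_\mu[u;U],\qquad \cD(U,\mu):=\inf_{u\in H^1_0(U)}X_\mu[u;U].
\end{gather*}
For a constant $t$, \eqref{eq:p} gives
\begin{equation}\label{eq:shift}
-t^2|U|\le X_\mu[u;U]-X_{\mu+t}[u;U]-t\int_U\big(\rho_u-p'(\mu)\big)\le0 .
\end{equation}
In particular, if $|U|\le C\ell^2$,
\begin{equation}\label{eq:mass}
X_\mu[u;U]\le C\ell\ \text{ and }\ X_{\mu\pm\ell^{-1/2}}[u;U]\ge-C\ell
\quad\Longrightarrow\quad\int_U\big(\rho_u-p'(\mu)\big)=O(\ell^{3/2}).
\end{equation}

We allow $\mu$ to vary in space, since this will be needed for the trap. The constants $C,c>0$ may depend on $\Omega$ and on the number $K\ge1$ appearing in each statement.

\subsection{Toolbox}

A bounded open set is called \emph{solid} if its complement is connected. Its components are then simply connected. We write $\partial_rU:=\{x\in U:\dist(x,U^c)\le r\}$.

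\begin{lemma}[\textbf{Changes of gauge}]\label{lem:gauge}\mbox{}
\begin{enumerate}
\item[(i)] Let $U$ be solid or equal to $\R^2$. Let $u\in H^1_0(U)$ and $A\in L^\infty(U)$ satisfy $\curl A=2\pi|u|^2$ in $U$. Then some $v\in H^1_0(U)$ has $\rho_v=|u|^2$ and $\tau_v=|(\nabla+iA)u|^2$ in $U$. If $U$ is a solid Lipschitz domain and only $u\in H^1(U)$, the same holds with a state $v$.
\item[(ii)] If $u_j\in H^1_0(U_j)$, with finitely many disjoint solid sets $U_j$, then some $u\in H^1_0(\bigcup U_j)$ has $\rho_u=\sum\rho_{u_j}$ and $\tau_u=\sum\tau_{u_j}$.
\item[(iii)] Let $Q$ be a square, $u$ a state with zero trace on $\partial Q$, and $v\in H^1_0(Q)$ with $\int_Q(\rho_u-\rho_v)\in\Z$. Then some state has the densities $(\rho_v,\tau_v)$ in $Q$ and $(\rho_u,\tau_u)$ outside $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $A-\bA[|u|^2]=\nabla\varphi$ in $U$ and take $v=e^{i\varphi}u$. For the last assertion, first extend $u$ to $H^1(\R^2)$, and then extend $\varphi$ to a Lipschitz function on $\R^2$.

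(ii) As in \cite{CLR}, write $\sum_{k\ne j}\bA[\rho_{u_k}]=\nabla\varphi_j$ in $U_j$ and take $u=\sum e^{-i\varphi_j}u_j$.

(iii) Inside $Q$, gauge away $\bA[\rho_u\one_{Q^c}]$ as in (ii). Outside $\overline Q$ the field $\bA[\rho_u\one_Q-\rho_v]$ is bounded and curl-free, with circulation in $2\pi\Z$. It is thus the gradient of a multivalued $\varphi$ for which $e^{i\varphi}$ is single-valued, and we use $e^{i\varphi}u$ there.
\end{proof}

By (i) and the reverse change of gauge, $E(\Omega,1,M)$ is the infimum of $\int_\Omega\tau_u$ over states with $\int_\Omega\rho_u=M$.

A \emph{grid} is a tiling of the plane by a square lattice of mesh $h\in[\frac12,1]$. Its closed squares are called \emph{cells}. The next lemma replaces the IMS formula.

\begin{lemma}[\textbf{Cutting without loss of mass}]\label{lem:cut}\mbox{}\\
Let $\Gamma$ be a finite union of edges of a grid and let $u$ be a state. There is a state $\tilde u$ such that $\tilde u\one_U\in H^1_0(U)$ for every bounded open $U$ with $\partial U\subset\Gamma$, and such that for every cell $q$
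\[
\int_q\rho_{\tilde u}=\int_q\rho_u,\qquad\int_q\tau_{\tilde u}\le C\int_q(\tau_u+\rho_u),
\]
with $C$ universal. On cells disjoint from $\Gamma$ we have $(\rho_{\tilde u},\tau_{\tilde u})=(\rho_u,\tau_u)$.
\end{lemma}

\begin{proof}
By scaling we may take the lattice to be $\Z^2$.

\medskip\noindent\textbf{Step 1, a degenerate change of variables.}
Mollify $\min\{\frac\pi2,\,2(\dist(\cdot,\Gamma)-\frac1{10})_+\}$ at radius $\frac1{10}$ and call the result $\vartheta$. Then $\vartheta=0$ on $\Gamma$, $\vartheta=\pi/2$ on cells disjoint from $\Gamma$, $|\nabla\vartheta|\le2$, and each derivative of $\vartheta$ has a universal bound. Define
\[
\phi(x):=x-\frac{\cos\vartheta(x)}{2\pi}\big(\sin2\pi x_1,\ \sin2\pi x_2\big),\qquad d_j:=1-\cos\vartheta\cos2\pi x_j .
\]
The Jacobian of $\phi$ is
\[
J=d_1d_2+\frac{\sin\vartheta}{2\pi}\big(d_2\sin(2\pi x_1)\,\partial_1\vartheta+d_1\sin(2\pi x_2)\,\partial_2\vartheta\big).
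\]
The Cauchy--Schwarz inequality gives $\sin\vartheta\,|\sin2\pi x_j|\le d_j$. As $|\partial_1\vartheta|+|\partial_2\vartheta|\le\pi$, we get
\[
\tfrac12d_1d_2\le J\le\tfrac32d_1d_2 .
\]
Thus $J\ge0$, and $J=0$ on $\Gamma$. Since $d_j\ge c\dist(x_j,\Z)^2$, we also have $J>0$ inside each cell and $\int_qJ^{-1/3}\le C$. Glaeser's inequality $|\nabla J|^2\le2\|\nabla^2J\|_\infty J$ for nonnegative functions \cite{Gl} shows that $\Lip\sqrt J\le C$.

If $x_j\in\Z$, then $\phi_j(x)=x_j$. Otherwise $\phi_j(x)$ lies strictly between the same consecutive integers as $x_j$. Hence $\phi$ is a proper local diffeomorphism of the interior of each cell into itself. It is therefore a covering, and so a diffeomorphism of that interior. It is the identity on cells disjoint from $\Gamma$.

\medskip\noindent\textbf{Step 2, pulling back.}
Set $A=\bA[\rho_u]$ and
\[
v:=\sqrt J\;u\circ\phi,\qquad\tilde A:=(D\phi)^TA\circ\phi .
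\]
Then $\int_q|v|^2=\int_q\rho_u$. Moreover $\curl\tilde A=J\,(\curl A)\circ\phi=2\pi|v|^2$ on $\R^2$. Indeed, the first identity holds for smooth $A$. Under mollification $A$ converges locally uniformly and $\curl A$ converges in $L^1$, while $f\mapsto Jf\circ\phi$ is an isometry of $L^1$.

Inside the cells we have
\[
(\nabla+i\tilde A)v=\sqrt J\,(D\phi)^T\big((\nabla+iA)u\big)\circ\phi+(\nabla\sqrt J)\,u\circ\phi .
\]
The first term has squared $L^2(q)$ norm at most $C\int_q\tau_u$. For the second, the H\"older, Sobolev and diamagnetic inequalities give
\[
\int_q\rho_u\circ\phi\le\Big(\int_q\rho_u^4\Big)^{1/4}\Big(\int_qJ^{-1/3}\Big)^{3/4}\le C\int_q(\tau_u+\rho_u).
\]
The same computation with $A=0$ bounds the linear map $u\mapsto v$ in $H^1$. For smooth $u$ the function $v$ is Lipschitz and vanishes on $\Gamma$. By density, $v\in H^1(\R^2)$ and $v\one_U\in H^1_0(U)$ for every state $u$. Lemma \ref{lem:gauge}(i), which multiplies $v$ by a Lipschitz phase factor, now provides $\tilde u$.
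\end{proof}

Cut along the boundary of a unit square $Q$ in which $u$ has mass $M$. Lemma \ref{lem:gauge}(i) and \eqref{eq:basic} give $2\pi M^2\le C(\int_Q\tau_u+M)$. By scaling, for every square $Q$ and every state $u$,
\begin{equation}\label{eq:coerc}
\Big(\int_Q\rho_u\Big)^2\le C\Big(1+|Q|\int_Q\tau_u\Big).
\end{equation}
Consequently, if $S$ is a finite union of cells, $\eps>0$ and $|\mu|\le K$,
\begin{equation}\label{eq:cells}
\int_S\rho_u\le\eps\int_S\tau_u+C_\eps|S|,\qquad\int_S(\tau_u+\rho_u)\le2X_\mu[u;S]+C|S| .
\end{equation}

For solid $U$, let $U^-$ be the complement of the union of all cells of $\Z^2$ that meet $U^c$. It is again solid (possibly empty), and $U\setminus U^{--}\subset\partial_3U$.

\begin{lemma}[\textbf{Dirichlet trial states}]\label{lem:trial}\mbox{}\\
Let $U$ be solid and $|\mu|\le K$. For every state $u$ and every constant $\mu_0\in[-K,K]$,
\begin{align}
\cD(U,\mu)&\le X_\mu[u;U]+C\int_{U\setminus U^{--}}(\tau_u+\rho_u),\label{eq:onecut}\\
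\cD(U,\mu)&\le\int_U(\mu-\mu_0)^2+C|\partial_3U| .\label{eq:trial}
\end{align}
\end{lemma}

\begin{proof}
Cut $u$ along $\partial U^-$, keep the part in $U^-$, and apply Lemma \ref{lem:gauge}(i). The densities are unchanged on $U^{--}$, and on the other cells of $U^-$ they are controlled by Lemma \ref{lem:cut}. This gives \eqref{eq:onecut}.

Let $Q_1$ be the unit square centered at the origin, let $U\subset kQ_1$, and set $a=p'(\mu_0)$. Let $w_n$ minimize $E_0(nQ_1,1,an^2)$. Average the densities of the translates $w_n(\cdot+y)$ over $y\in(n+k)Q_1$. The averages of $\rho$ and $\tau$ are constant on $U$, and by \eqref{eq:CLR} they tend to $a$ and $e_*a^2$ as $n\to\infty$. Averaging \eqref{eq:onecut} therefore gives \eqref{eq:trial}, since
\[
e_*a^2-\mu a+p(\mu)=p(\mu)-p(\mu_0)-p'(\mu_0)(\mu-\mu_0)\le(\mu-\mu_0)^2 .\qedhere
\]
\end{proof}

\subsection{Comparison of boundary conditions}

\begin{proposition}[\textbf{Neumann versus Dirichlet}]\label{prop:ND}\mbox{}\\
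Let $L\ge1$ and $|\mu|\le K$ on $L\Omega$. Every state $u$ satisfies
\[
X_\mu[u;L\Omega]\ge\cD(L\Omega,\mu)+c\int_{\partial_6(L\Omega)}(\tau_u+\rho_u)-CL .
\]
\end{proposition}

\begin{proof}
Put $U_0=L\Omega$, $U_{k+1}=U_k^{--}$, $W_k=U_0\setminus U_k$ and $F_k=\int_{W_k}\tau_u$. Let $d$ be the distance to the boundary, as a function on $U_0$. Then $\{d<2k-1\}\subset W_k\subset\{d\le3k\}$, so $|W_k|\le CkL$.

\medskip\noindent\textbf{Step 1, the mass near the boundary.}
We claim that for every $\eps>0$
\begin{equation}\label{eq:layer}
\int_{W_k}\rho_u\le\eps F_k+C_\eps kL\qquad(k\ge4).
\end{equation}
Up to a null set, $W_k\cap U_0^-$ is a union of cells, to which \eqref{eq:cells} applies. The rest of $W_k$ lies in $\{d\le2\}$. For small $\delta$, cover $\{\delta\le d\le2\}$ by non-overlapping squares of side $\delta/2$ contained in $\{d<3\}$. Then \eqref{eq:coerc} gives
\[
\int_{\{\delta\le d\le2\}}\rho_u\le C\delta^2F_4+C\delta^{-2}L .
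\]
Integrating $\nabla|u|$ along vertical segments of length $C\delta$ in the Lipschitz charts of the boundary, we also have
\[
\int_{\{d<\delta\}}\rho_u\le C\delta^2\int_{\{d<C\delta\}}\big|\nabla|u|\big|^2+C\int_{\{\delta\le d\le C\delta\}}\rho_u .
\]
The constants are independent of $L\ge1$ and of $\delta$. Taking $\delta$ small proves \eqref{eq:layer}.

\medskip\noindent\textbf{Step 2, averaging over the position of the cut.}
For $k\ge4$, \eqref{eq:layer} gives $X_\mu[u;W_k]\ge\frac12F_k-CkL$. Also $\cD(U_0,\mu)\le\cD(U_k,\mu)+C|W_k|$. Apply \eqref{eq:onecut} to $U_k$, and \eqref{eq:cells} to $U_k\setminus U_{k+1}$. This yields
\[
\cD(U_0,\mu)-X_\mu[u;U_0]\le C_1(F_{k+1}-F_k)-\tfrac12F_k+CkL .
\]
Multiply by $\zeta^k$, where $\zeta=C_1/(C_1+\frac12)<1$, and sum over $k\ge4$. The terms containing $F$ become $C_1(\zeta^kF_{k+1}-\zeta^{k-1}F_k)$. Since $(F_k)$ is bounded, they add up to $-C_1\zeta^3F_4$. Hence $\cD(U_0,\mu)-X_\mu[u;U_0]\le-cF_4+CL$. We conclude by \eqref{eq:layer} and the inclusion $\partial_6U_0\subset W_4$.
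\end{proof}

\begin{lemma}[\textbf{Almost constant chemical potentials}]\label{lem:slow}\mbox{}\\
Let $\ell\ge1$, $|\mu|\le K$ and $\Lip\mu\le K\ell^{-3/2}$. If $U$ is a Jordan domain whose boundary has length at most $K\ell$, then $|\cD(U,\mu)|\le C\ell$, where $C$ depends only on $K$. Moreover $\cN(\ell\Omega,\mu)\ge-C\ell$, where $C$ depends only on $K$ and $\Omega$.
\end{lemma}

\begin{proof}
The second claim follows from the first and Proposition \ref{prop:ND}. We may extend $\mu$ to $\R^2$ with the same bounds.

\medskip\noindent\textbf{Step 1, squares and constant $\mu$.}
Let $Q$ have side $\ell$. Gluing $n^2$ copies of a Dirichlet state by Lemma \ref{lem:gauge}(ii) and using \eqref{eq:CLR}, we find
\begin{equation}\label{eq:sub}
E_0(Q,1,M)\ge e_*M^2/|Q| .
\end{equation}
Hence $\cD(Q,\mu)\ge0$ by \eqref{eq:p}, and $\cN(Q,\mu)\ge-C\ell$ by Proposition \ref{prop:ND}.

\medskip\noindent\textbf{Step 2, squares and variable $\mu$.}
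Choose $n$ with $1\le2^{-n}\ell<2$. For $0\le k\le n$, let $\mu_k$ be the step function obtained by averaging $\mu+3K\ell^{-3/2}$ over the dyadic subsquares of $Q$ of side $2^{-k}\ell$. Then $\mu_n\ge\mu$ and $|\mu_k-\mu_{k-1}|\le C2^{-k}\ell^{-1/2}$.

We write $\mu_n$ as a convex combination $\sum_{k=0}^n\omega_k\nu_k$, with
\[
\omega_k:=2^{-3k/2},\qquad\nu_k:=\mu_0+\frac{\mu_k-\mu_{k-1}}{\omega_k}\qquad(1\le k\le n),
\]
and $\nu_0:=\mu_0$, $\omega_0:=1-\sum_{k\ge1}\omega_k>0$. The function $\nu_k-\mu_0$ has mean zero and is bounded by $C2^{k/2}\ell^{-1/2}\le C$. Step 1 on each of the $4^k$ subsquares, followed by \eqref{eq:p}, gives
\[
\int_Q(\tau_u-\nu_k\rho_u)\ge-\int_Qp(\nu_k)-C2^k\ell\ge-\ell^2p(\mu_0)-C2^k\ell .
\]
We sum with the weights $\omega_k$, noting that $\sum\omega_k2^k\le C$. Jensen's inequality gives $\ell^2p(\mu_0)\le\int_Qp(\mu)+C\ell^{1/2}$. Hence $\cN(Q,\mu)\ge-C\ell$.

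\medskip\noindent\textbf{Step 3, Jordan domains.}
Take a square $Q\supset\overline U$ of side $3K\ell$. Let $U'$ be $Q\setminus\overline U$ with a straight line through $U$ removed. Both $U$ and $U'$ are solid, and $|\partial_3U|+|\partial_3U'|\le C\ell$. By \eqref{eq:trial}, both $\cD(U,\mu)$ and $\cD(U',\mu)$ are at most $C\ell$. By gluing and Step 2, their sum is at least $\cD(Q,\mu)\ge-C\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

By scaling we may take $\beta=\rho=1$ and $L\ge1$. A fixed trial function handles bounded $L$, so let $L$ be large. Set $\mu=2e_*$, so that $p'(\mu)=1$. A state with mass $L^2|\Omega|$ in $L\Omega$ has
\[
X_\mu[u;L\Omega]=\int_{L\Omega}\tau_u-e_*L^2|\Omega| .
\]
The lower bound is thus contained in Lemma \ref{lem:slow}.

\medskip\noindent\textbf{Upper bound.}
We need a Dirichlet state of exactly the right mass. Let
\[
g(M):=E_0(Q_1,1,M)-e_*M^2 .
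\]
This function is locally bounded, and nonnegative by \eqref{eq:sub}. Fix a square of side $\alpha$ compactly contained in $\Omega$, and let $Q$ be its dilate by $L$. Let $U$ be $L\Omega\setminus\overline Q$ with a line through $Q$ removed. For constants $\nu$ with $|\nu-\mu|\le1$, we have by \eqref{eq:trial}, gluing and Lemma \ref{lem:slow}
\[
CL\ge\cD(U,\nu)\ge\cD(L\Omega,\nu)-\cD(Q,\nu)\ge-CL .
\]
By \eqref{eq:mass}, some $u\in H^1_0(U)$ has $X_\mu[u;U]\le CL$ and mass $|U|+O(L^{3/2})$. The missing mass is $M'=\alpha^2L^2+O(L^{3/2})>0$. The minimizer of $E_0(Q,1,M')$ has excess $\big(g(M')+e_*(M'-|Q|)^2\big)/|Q|$ in $Q$. Gluing it to $u$ gives
\begin{equation}\label{eq:rec}
E_0(L\Omega,1,L^2|\Omega|)-e_*L^2|\Omega|\le CL+\frac{g(M')}{\alpha^2L^2}.
\end{equation}

First take $\Omega=Q_1$, $\alpha=\frac12$ and $M=L^2$. For large $M$, \eqref{eq:rec} implies
\[
\frac{g(M)}{M^{3/2}}\le C+\frac34\,\frac{g(M')}{M'^{3/2}}\qquad\text{for some }M'\in[1,M/2].
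\]
By induction,
\begin{equation}\label{eq:g}
g(M)\le C(1+M^{3/2})\qquad\text{for all }M\ge0 .
\end{equation}
Inserting this in \eqref{eq:rec} proves the upper bound for general $\Omega$.

\medskip\noindent\textbf{Sharpness.}
Let $u$ minimize $E_0(Q,1,L^2)$, where now $Q=LQ_1$. Let $Q'=(L-2\delta)Q_1$ with $4e_*\delta^2=1$. Poincar\'e's inequality gives $\int_{Q\setminus Q'}\rho_u\le2\delta^2\int_{Q\setminus Q'}\tau_u$. Hence $\av{\rho_u}_{Q'}\in[\frac13,2]$ for large $L$, and
\[
X_\mu[u;Q]-X_\mu[u;Q']\ge e_*|Q\setminus Q'|\ge cL .
\]
If both remainders were $o(L)$, we would have $X_\mu[u;Q]=o(L)$. By scaling and \eqref{eq:p} we would also have $X_\mu[u;Q']\ge-o(L)$. This is a contradiction.\qed

\subsection{A local law, and the proof of Theorem \ref{thm:flat}}

The following proposition applies to both the flat container and the trap.

\begin{proposition}[\textbf{Local law}]\label{prop:local}\mbox{}\\
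Let $R$ be large in terms of $K$, and let $R^{2/3}\le\ell_0\le R$. Let $\cO$ be open, $\mu\in C^2(\cO)$, and let $u$ be a state. Assume that:
\begin{enumerate}
\item[(a)] $|\mu|\le K$ and $|\nabla\mu|^2+|\nabla^2\mu|\le K\ell_0^{-3}$ on $\cO$, and $\int_\cO(\tau_u+\rho_u+1)\le KR^2$;
\item[(b)] $X_\mu[u;\cO]\le X_\mu[v;\cO]$ for every state $v$ with $\int_\cO\rho_v=\int_\cO\rho_u$ and $(\rho_v,\tau_v)=(\rho_u,\tau_u)$ outside $\cO$;
\item[(c)] there is a square $Q_*\Subset\cO$ of side at least $R/K$, with $\mu\ge1/K$ on $Q_*$ and $X_\mu[u;Q_*]\le KR^2/\ell_0$.
\end{enumerate}
Then every square $Q$ of side $\ell\ge1$ with $\dist(Q,\cO^c)\ge R/K$ satisfies
\[
\big|\av{\rho_u-p'(\mu)}_Q\big|+\big|\av{\tau_u-p(\mu)}_Q\big|\le C\min(\ell,\ell_0)^{-1/2}.
\]
\end{proposition}

\begin{proof}
We will replace $u$ in $Q$ by a nearly optimal state, and move the surplus mass to a larger square where $u$ is already nearly optimal. Write $X(S)=X_\mu[u;S]$. For a square $Q$ of side $\ell$, let $\mu_Q$ be the value of $\mu$ at its center, and set
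\[
m(Q):=\int_Q\rho_u-\ell^2p'(\mu_Q).
\]

\medskip\noindent\textbf{Step 1, estimates on one square.}
Let $Q\subset\cO$ have side $\ell\in[1,\ell_0]$. By (a), $|\mu-\mu_Q|\le C\ell^{-1/2}$ on $Q$. We claim that
\begin{equation}\label{eq:m}
m(Q)^2\le C\ell^2\big(X(Q)+C\ell\big).
\end{equation}
If $\av{\rho_u}_Q$ exceeds a large constant, this follows from \eqref{eq:coerc}. Otherwise we use \eqref{eq:shift} and Lemma \ref{lem:slow}, which give $X(Q)\ge t\,m(Q)-2t^2\ell^2-C\ell$ for $|t|\le1$, and we choose $t=c\,m(Q)/\ell^2$.

Next, for each $M\ge0$ there is $v\in H^1_0(Q)$ of mass $M$ with
\begin{equation}\label{eq:fill}
X_\mu[v;Q]\le C\ell+C\ell^{-2}\big(M-\ell^2p'(\mu_Q)\big)^2+(\mu_Q)_-M .
\end{equation}
To see this, consider a minimizer of $E_0(Q,1,M)$ and its rotation by $\pi$. The linear Taylor term of $\mu$ contributes with opposite signs to the two. So one of them, $v$, has $\int\mu\rho_v\ge(\mu_Q-C/\ell)M$. Likewise $\int_Qp(\mu)\le\ell^2p(\mu_Q)+C\ell$, because the gradient of $p(\mu)$ has Lipschitz constant at most $C\ell_0^{-3}$ on $Q$. With $a=M/\ell^2$, \eqref{eq:g} now gives
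\[
X_\mu[v;Q]\le\ell^2\big(e_*a^2-\mu_Qa+p(\mu_Q)\big)+C\ell(1+a^{3/2}).
\]
This implies \eqref{eq:fill}, by \eqref{eq:p} and the inequality $a^{3/2}\le C+C(a-p'(\mu_Q))^2$.

\medskip\noindent\textbf{Step 2, finding a reservoir.}
Let $\Theta\ge3$ be a constant to be fixed in Step 3. Until then, $C$ and $c$ do not depend on it. Put $\ell_1=\ell_0/(20K\Theta)$. Let $Q$ have side $\ell\in[1,\ell_1]$, and choose a grid for which $\overline Q$ is a union of cells. Let $Q^+$ be $Q$ enlarged by one ring of cells, and suppose that $Q^+\Subset\cO$.

Divide $Q_*$ into equal square tiles of side between $2\Theta\ell$ and $4\Theta\ell$. There are at least $25$ of them, and at most four touch $\overline{Q^+}$. Each has $X\ge-C\Theta\ell$ by \eqref{eq:m}. By (c), the average of $X$ over the tiles is at most $C(\Theta\ell)^2/\ell_0\le C\Theta\ell$. So some tile $P^+$ not touching $\overline{Q^+}$ has $X(P^+)\le C\Theta\ell$.

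Give $P^+$ its own grid, and remove the outer ring of cells to get a square $P$ of side at least $\Theta\ell$. By \eqref{eq:m} and \eqref{eq:cells}, both $X(P)$ and $X(P^+\setminus P)$ are at least $-C\Theta\ell$. Hence both are $O(\Theta\ell)$, and the same two estimates give
\begin{equation}\label{eq:res}
\int_{P^+\setminus P}(\tau_u+\rho_u)\le C\Theta\ell,\qquad|m(P)|\le C(\Theta\ell)^{3/2}.
\end{equation}

\medskip\noindent\textbf{Step 3, transferring an integer mass.}
Let $n=\lfloor m(Q)\rfloor\ge-C\ell^2$. Cut $u$ along $\partial Q$. By Lemma \ref{lem:gauge}(iii) we may replace its content in $Q$ by the state from \eqref{eq:fill} of mass $\int_Q\rho_u-n$. This mass lies in $\ell^2p'(\mu_Q)+[0,1)$, so the new excess in $Q$ is at most $C\ell$.

Do the same in $P$, with mass $\int_P\rho_u+n$. For $\Theta$ large this mass is positive, being at least $c(\Theta\ell)^2-C(\Theta\ell)^{3/2}-C\ell^2$. The resulting state is admissible in (b), and has the densities of $u$ outside $Q^+\cup P^+$. Lemma \ref{lem:cut}, \eqref{eq:fill} and \eqref{eq:res} therefore give
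\[
X(Q^+)+X(P^+)\le C\int_{Q^+\setminus Q}(\tau_u+\rho_u)+C\Theta\ell+C\frac{m(Q)^2}{(\Theta\ell)^2}.
\]
Using \eqref{eq:cells} on $Q^+\setminus Q$, and \eqref{eq:m}, we deduce
\[
X(Q)\le C\big(X(Q^+)-X(Q)\big)+C\Theta\ell+C\Theta^{-2}\big(X(Q)+C\ell\big).
\]
Now fix $\Theta$ so large that $C\Theta^{-2}\le\frac12$. For some $\zeta\in(0,1)$ depending only on $K$, we obtain
\begin{equation}\label{eq:hole}
X(Q)\le\zeta X(Q^+)+C\ell .
\end{equation}

\medskip\noindent\textbf{Step 4, iteration.}
Let $Q$ be as in the statement, with $\ell\le\ell_1/2$. We may apply \eqref{eq:hole} $\lfloor\ell_1/4\rfloor$ times to growing concentric squares. The last one has $X\le CR^2$ by (a). Since $\ell_1\ge cR^{2/3}$,
\[
X(Q)\le C\zeta^{\lfloor\ell_1/4\rfloor}R^2+C\sum_{k\ge0}\zeta^k(\ell+2k)\le C\ell .
\]
By \eqref{eq:m}, $|m(Q)|\le C\ell^{3/2}$, which gives the estimate on $\rho_u$. Since $\mu p'(\mu)=2p(\mu)$,
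\[
\int_Q\big(\tau_u-p(\mu)\big)=X(Q)+\int_Q\mu\big(\rho_u-p'(\mu)\big)=O(\ell^{3/2}),
\]
where we used $|\mu-\mu_Q|\le C\ell^{-1/2}$ again. A larger square is handled by dividing it into equal squares of side between $\ell_1/4$ and $\ell_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $R=\sqrt\beta$. The function $u(\cdot/R)$ minimizes $E_\#(R\Omega,1,R^2)$. We regard it as a state, still called $u$, using Lemma \ref{lem:gauge}(i) in the Neumann case. Apply Proposition \ref{prop:local} with $\cO=R\Omega$, $\ell_0=R$ and $\mu=2e_*/|\Omega|$. Minimality gives (b). Theorem \ref{thm:surface} gives (a), and also $X_\mu[u;R\Omega]\le CR$.

For (c), fix a square $S\Subset\Omega$. Join it to $\partial\Omega$ by two disjoint polygonal arcs, each ending along the vertical direction of a Lipschitz chart. They divide $\Omega\setminus\overline S$ into two simply connected Lipschitz domains $\Omega_1,\Omega_2$. Lemma \ref{lem:slow} gives $X_\mu[u;R\Omega_j]\ge-CR$. Hence $X_\mu[u;RS]\le CR$, and we take $Q_*=RS$.
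\end{proof}

\subsection{Proof of Theorem \ref{thm:strict}}

Let $L$ be a positive integer, and let $u\in C_c^\infty(LQ_1)$ have mass $L^2$ and energy $2\pi(1+\eps)L^2$. By density and \eqref{eq:CLR}, it suffices to derive a contradiction from $\eps\le1/200$.

Dilate lengths by $\sqrt{4\pi}$, so that the magnetic field becomes $\rho/2$, with $\rho=|u|^2$. Identify opposite sides of the square. As the total flux $2\pi L^2$ lies in $2\pi\Z$, the torus carries a Hermitian line bundle with a unitary connection $D$ of magnetic field $\rho/2$. Over the open square, $D$ is gauge equivalent to the given covariant derivative. We may thus view $u$ as a smooth section.

In this proof $\av\cdot$ is the mean over the torus and $\|f\|^2=\av{|f|^2}$. The operators $D_\pm=D_1\pm iD_2$ satisfy $D_\pm^*=-D_\mp$ and the Bogomolny identities
\begin{equation}\label{eq:bog}
\|D_\pm\psi\|^2=\|D\psi\|^2\pm\tfrac12\av{\rho|\psi|^2}.
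\end{equation}
We have $\av\rho=1$ and $2\|Du\|^2=1+\eps$. With $\sigma_\pm=\|(\rho-1)_\pm\|$, it follows that
\[
\eps=2\|D_-u\|^2+\sigma_+^2+\sigma_-^2 .
\]
The idea is that a fixed part of $\|D_+u\|^2$ comes from the small set where $\rho$ is well below $1$, whereas $D_+u$ is close to a section that is bounded in $L^4$.

\medskip\noindent\textbf{Step 1, truncation.}
Let $w=\min(1,\sqrt{2/\rho})\,u$ and $n=\|D_-w\|$. Since $|Dw|\le|Du|$, \eqref{eq:bog} gives $2n^2\le2\|D_-u\|^2+\av{\rho(\rho-2)_+}$. As $\rho(\rho-2)_+\le(\rho-1)_+^2$,
\begin{equation}\label{eq:budget}
2n^2+\sigma_-^2\le\eps .
\end{equation}

\medskip\noindent\textbf{Step 2, the energy at low density.}
In a local gauge $D=\nabla+iA$, write $\psi=fe^{i\varphi}$ and $j=\nabla\varphi+A$. Then $|D_+\psi|^2-|D_-\psi|^2=2(j_1\partial_2-j_2\partial_1)f^2$, which is linear in $f^2$. Take $\psi=\sqrt{F(\rho)/\rho}\;u$, with $F(\rho)=\frac12\big(1-(1-\rho)_+^2\big)$. Then \eqref{eq:bog} gives
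\[
\av{F'(\rho)\,(|D_+u|^2-|D_-u|^2)}=\av{\rho F(\rho)}.
\]
Since $F'(\rho)=(1-\rho)_+$ and $w=u$ where $\rho<1$,
\begin{equation}\label{eq:low}
\av{(1-\rho)_+|D_+w|^2}\ge\tfrac12(1-\sigma_-^2)\ge\tfrac12(1-\eps).
\end{equation}

\medskip\noindent\textbf{Step 3, a regular approximation of $D_+w$.}
The operator $H=D_+^*D_+=-D^2+\rho/2$ is invertible, because $\rho\ge0$ and $\rho\not\equiv0$. Set
\[
v=H^{-1}(\rho w),\qquad Z=D_+v,\qquad\text{so that}\quad D_-Z=-\rho w .
\]
As $\rho w$ is Lipschitz, $v$ is of class $C^2$. We have $\Delta|v|^2\ge\rho|v|(|v|-2|w|)$ and $|w|\le\sqrt2$. The strong maximum principle thus gives $|v|\le\sqrt8$.

Test the equation $H(w-v)=D_-^*D_-w$ against $w-v$, and use $\|D_-\psi\|\le\|D_+\psi\|$. This gives
\begin{equation}\label{eq:close}
\|D_+w-Z\|\le n .
\end{equation}
By \eqref{eq:bog} we have $\av{\rho|v|^2}\le\|Z\|^2$. Hence $\|Z\|^2=\av{\rho\bar vw}\le\|Z\|\av{\rho^2}^{1/2}$, and so $\|Z\|^2\le1+\eps$.

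\medskip\noindent\textbf{Step 4, an $L^4$ bound.}
Let $Y=\av{|Z|^4}^{1/2}$ and $y=1+\eps+\sqrt\eps\,Y$. Then $\av{\rho|Z|^2}\le\|Z\|^2+\sigma_+Y\le y$. The elementary inequality $\rho^2\min(\rho,2)\le1+3(\rho-1)+4(\rho-1)^2$ and \eqref{eq:bog} give
\[
\|D_+Z\|^2=\av{\rho^2|w|^2}+\av{\rho|Z|^2}\le1+4\eps+y .
\]
Integrate by parts in $Y^2=\av{|Z|^2\bar Z\,D_+v}$, using $D_-(|Z|^2Z)=2|Z|^2D_-Z+Z^2\overline{D_+Z}$. As $|v||w|\le4$, we get
\[
Y^2\le8y+Y\sqrt{8(1+4\eps+y)} .
\]
The right side divided by $Y^2$ is a decreasing function of $Y$. At $Y=6.4$ we have $y\le1.46$, and the right side is less than $40.2<6.4^2$. Therefore $Y\le6.4$.

\medskip\noindent\textbf{Step 5, conclusion.}
By \eqref{eq:low}, \eqref{eq:close}, and the triangle and Cauchy--Schwarz inequalities,
\[
0.705\le\sqrt{(1-\eps)/2}\le n+\sqrt{\sigma_-Y}.
\]
By \eqref{eq:budget}, $\sigma_-\le0.071\,(1-400n^2)^{1/2}$. So the right side is at most $n+0.675\,(1-100n^2)<0.68$, a contradiction.\qed

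\section{Proofs for the trapped gas}\label{sec:trap}

We measure lengths in units of $\xi_\beta$. Put
\[
R:=\sqrt\beta,\qquad\mu(x):=\lambda-V(x/R).
\]
Then $p'(\mu(x))=\varrho^{\TF}_1(x/R)$, $p(\mu)=e_*p'(\mu)^2$ and $\int p'(\mu)=R^2$. To a normalized $\psi$ we associate the state $u(x)=R\xi_\beta\,\psi(\xi_\beta x)$, of mass $R^2$. A change of variables gives
\begin{equation}\label{eq:rescale}
\mathcal E^{\af}_\beta[\psi]-E^{\TF}_\beta=\beta^{\frac s{s+2}}R^{-2}X_\mu[u;\R^2].
\end{equation}
Theorem \ref{thm:main}(i) thus says that the least excess at mass $R^2$ is $O(R^{6/5})$.

From now on $R$ is large, and constants may depend on $V$ and $r$. On any disk $B_{CR}$,
\begin{equation}\label{eq:mu}
|\mu|\le C,\qquad|\nabla\mu|\le CR^{-1},\qquad|\nabla^2\mu|\le CR^{-2}.
\end{equation}

\subsection{Conformal cells}

By \eqref{eq:mu}, Lemma \ref{lem:slow} applies to squares of side up to $R^{2/3}$. The next lemma lets us use squares of side $R^{4/5}$ in the bulk.

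\begin{lemma}[\textbf{Almost exponential chemical potentials}]\label{lem:conf}\mbox{}\\
Let $Q$ be a square with center $x_Q$ and side $\ell\ge1$. Suppose that on $Q$
\[
|\nu|\le K,\qquad\Lip\big(e^{-b\cdot(x-x_Q)}\nu\big)\le K\ell^{-3/2},
\]
for some $b\in\R^2$ with $|b|\le1/\ell$. Then $\cN(Q,\nu)\ge-C\ell$, and there is $u\in H^1_0(Q)$ with
\[
X_\nu[u;Q]\le C\ell,\qquad\Big|\int_Q\big(\rho_u-p'(\nu)\big)\Big|\le C\ell^{3/2}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $|\cD(Q,\nu)|\le C\ell$. The bound on $\cN$ then follows from Proposition \ref{prop:ND}. The bound on the mass follows from \eqref{eq:mass}, since $\nu\pm\ell^{-1/2}$ satisfy the hypotheses with a larger $K$.

Take $x_Q=0$, and let $\gamma=e^{b\cdot x}$ and $z=x_1+ix_2$. Let $\Phi$ be holomorphic with $\Phi'(z)=\exp\big((b_1-ib_2)z/2\big)$. Then $|\Phi'|^2=\gamma$, and $|\Phi'-1|\le\frac12$ on $Q$. So $\Phi$ changes distances in $\overline Q$ by a factor between $\frac12$ and $\frac32$. On $U=\Phi(Q)$ define $\tilde\gamma=\gamma\circ\Phi^{-1}$ and $\tilde\nu=(\nu/\gamma)\circ\Phi^{-1}$. Then $|\tilde\nu|\le C$ and $\Lip\tilde\nu\le C\ell^{-3/2}$.

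Given a state $w$, apply Lemma \ref{lem:gauge}(i) on $Q$ to $\sqrt\gamma\,w\circ\Phi$ and $(D\Phi)^T\bA[\rho_w]\circ\Phi$. Since $D\Phi/\sqrt\gamma$ is a rotation and $|\nabla\gamma|\le C/\ell$, we get a state $u$ with
\begin{equation}\label{eq:conf}
\rho_u=\gamma\,\rho_w\circ\Phi,\qquad|\tau_u-\gamma^2\tau_w\circ\Phi|\le C\ell^{-1}(\tau_w+\rho_w)\circ\Phi\qquad\text{on }Q,
\end{equation}
and with $\tau_u+\rho_u$ comparable to $(\tau_w+\rho_w)\circ\Phi$. Conversely, using $\Phi^{-1}$, every $u\in H^1_0(Q)$ is related in this way to some $w\in H^1_0(U)$. As $p$ is homogeneous of degree two,
\begin{equation}\label{eq:confX}
X_\nu[u;Q]=\int_U\tilde\gamma\,\big(\tau_w-\tilde\nu\rho_w+p(\tilde\nu)\big)+O\Big(\ell^{-1}\int_U(\tau_w+\rho_w)\Big).
\end{equation}

\medskip\noindent\textbf{Upper bound.}
Let $w$ run over the translates used in the proof of \eqref{eq:trial}, with $\mu_0=\nu(0)$. Insert the corresponding $u$ in \eqref{eq:onecut} on $Q$ and average. By \eqref{eq:conf} and \eqref{eq:confX},
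\[
\cD(Q,\nu)\le C\int_U\big(\tilde\nu-\nu(0)\big)^2+C\ell\le C\ell .
\]

\medskip\noindent\textbf{Lower bound.}
Take $u\in H^1_0(Q)$ with $X_\nu[u;Q]\le\cD(Q,\nu)+1$, and the related $w$. By \eqref{eq:cells} and Proposition \ref{prop:ND},
\begin{equation}\label{eq:apriori}
\int_Q(\tau_u+\rho_u)\le C\ell^2,\qquad\int_{\partial_6Q}(\tau_u+\rho_u)\le C\ell .
\end{equation}
So the error in \eqref{eq:confX} is $O(\ell)$. Since $\gamma<3$ on $Q$, the main term equals $\int_0^3X_{\tilde\nu}[w;U_t]\,dt$, where $U_t=\Phi(Q\cap\{\gamma>t\})$. Each nonempty $U_t$ is the image of a convex polygon, and so is a Jordan domain of perimeter at most $6\ell$. By \eqref{eq:onecut} and Lemma \ref{lem:slow},
\[
X_{\tilde\nu}[w;U_t]\ge-C\ell-C\int_{\partial_3U_t}(\tau_w+\rho_w).
\]
If $\Phi(x)\in\partial_3U_t$, then either $x\in\partial_6Q$ or $|\gamma(x)-t|\le C/\ell$. Integrating over $t$ and using \eqref{eq:apriori}, we obtain $X_\nu[u;Q]\ge-C\ell$.
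\end{proof}

Near the edge of the cloud $\log\mu$ varies faster, and the squares must be smaller.

\begin{lemma}[\textbf{Tiling of the cloud}]\label{lem:tiling}\mbox{}\\
There is a finite family $\cT$ of disjoint squares in $B_{CR}$, covering $\{\mu>0\}$ up to a null set, whose sides satisfy
\[
1\le\ell_Q\le CR^{4/5},\qquad\sum_{Q\in\cT}\ell_Q\le CR^{6/5}.
\]
For $|t|\le\frac12R^{-1/3}$, the function $\nu=\mu+t$ satisfies the hypotheses of Lemma \ref{lem:conf} on each $Q\in\cT$, with $K$ depending only on $V$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant, and set
\[
\Lambda:=\delta R^{4/5}\max(\mu,R^{-1/3})^{2/5}\ge\delta R^{2/3}.
\]
By \eqref{eq:mu}, $\Lip\Lambda\le C\delta\le1$. The maximal dyadic squares with $\ell_Q\le\inf_Q\Lambda$ tile the plane. By maximality, $\Lambda\le5\ell_Q$ on $Q$. Let $\cT$ consist of those that meet $\{\mu>0\}$.

If $Q\in\cT$ contains a point where $\mu\le0$, then $\ell_Q\le R^{2/3}$, and so $|\mu|\le CR^{-1/3}$ on $Q$. Thus $\Lambda\ge cR^{4/5}|\mu|^{2/5}$ on all squares of $\cT$, and
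\[
\sum_{Q\in\cT}\ell_Q\le5\sum_{Q\in\cT}\int_Q\Lambda^{-1}\le CR^{6/5}\int_{B_C}|\lambda-V|^{-2/5}.
\]
The last integral is finite, because $|\{V<a\}|=a^{2/s}|\{V<1\}|$.

Fix $Q\in\cT$, and write $\ell=\ell_Q$ and $\mu_Q=\mu(x_Q)$. If $\mu_Q\le R^{-1/3}$, then $\ell\le R^{2/3}$ and we can take $b=0$. Otherwise $\ell\le\delta R^{4/5}\mu_Q^{2/5}\le\delta R\mu_Q$. In this case $\nu(x_Q)\ge\mu_Q/2$, and $|\nu|\le C\mu_Q$ on $Q$. Take $b=\nabla\mu(x_Q)/\nu(x_Q)$, so that $|b|\le C/(R\mu_Q)\le C\delta/\ell\le1/\ell$. The function $e^{-b\cdot(x-x_Q)}\nu$ has zero gradient at $x_Q$, and its Hessian is bounded on $Q$ by
\[
C\big(|b|^2\mu_Q+|b|R^{-1}+R^{-2}\big)\le\frac C{R^2\mu_Q}\le C\ell^{-5/2}.
\]
Its gradient is therefore at most $C\ell^{-3/2}$ on $Q$.
\end{proof}

\subsection{Energy upper bound}

Let $t=K_1R^{-2/5}$, where $K_1$ is to be chosen. For large $R$ we have $t\le\frac12R^{-1/3}$. For $Q\in\cT$, let $u_Q^\pm$ be the states given by Lemma \ref{lem:conf} for $\nu=\mu\pm t$. Since $\sum\ell_Q^{3/2}\le CR^{8/5}$, their total masses $M_\pm$ satisfy
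\[
\pm(M_\pm-R^2)\ge ctR^2-CR^{8/5},
\]
with $c,C$ independent of $K_1$. Fix $K_1$ so that $M_-\le R^2\le M_+$. Then $t\le C\ell_Q^{-1/2}$ for all $Q$. With \eqref{eq:shift}, this gives
\[
\int_Q\rho_{u_Q^\pm}=\int_Qp'(\mu)+O(\ell_Q^{3/2}),\qquad X_\mu[u_Q^\pm;Q]\le C\ell_Q .
\]

Replace $u_Q^-$ by $u_Q^+$ one square at a time. Each replacement changes the total mass by at most $C\ell_Q^{3/2}\le CR^{6/5}$. At some stage the total mass is therefore $R^2-m$, with $0\le m\le CR^{6/5}$. Place a Dirichlet minimizer of mass $m$ in one more square of side $R^{3/5}$, inside a disk $B_{CR}$ and disjoint from the others. By \eqref{eq:g}, its excess is at most $CR^{6/5}$. Gluing all the pieces by Lemma \ref{lem:gauge}(ii), we obtain a state $u$ of mass $R^2$ with
\begin{equation}\label{eq:upper}
X_\mu[u;\R^2]\le CR^{6/5}.
\end{equation}

\subsection{Energy lower bound}

The integrand of the excess is nonnegative where $\mu\le0$. By Lemmas \ref{lem:conf} and \ref{lem:tiling}, every state thus satisfies
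\[
X_\mu[u;\R^2]\ge\sum_{Q\in\cT}\cN(Q,\mu)\ge-CR^{6/5}.
\]
Together with \eqref{eq:upper} and \eqref{eq:rescale}, this proves Theorem \ref{thm:main}(i), since $R^{-4/5}=\beta^{-2/5}$.

\subsection{Density estimates}

Let $u$ be the state associated with a minimizer $u^{\af}$. We apply Proposition \ref{prop:local} with $\cO=B_{(r+1)R}$ and $\ell_0=R^{2/3}$. Assumption (a) follows from \eqref{eq:mu} and the energy upper bound, and (b) from minimality.

For (c), tile the plane by squares of side $\ell_0$. At most $CR^2/\ell_0^2$ of them meet $\{\mu>0\}$, and each of these has excess at least $-C\ell_0$ by Lemma \ref{lem:slow}. The others have nonnegative excess. Let $Q_*\Subset\cO$ be a square of side at least $cR$, made of tiles, on which $\mu\ge\lambda/2$. Since \eqref{eq:upper} holds for the minimizer,
\[
X_\mu[u;Q_*]\le CR^{6/5}+CR^2/\ell_0\le CR^2/\ell_0 .
\]
The proposition therefore applies. We have $\ell_0^{-1/2}=\beta^{-1/6}$ and
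\[
\rho_u(x)=\beta^{\frac2{s+2}}\varrho^{\af}(\xi_\beta x),\qquad\tau_u(x)=\beta^{\frac{2-s}{s+2}}\tau^{\af}(\xi_\beta x),
\]
so its conclusion is Theorem \ref{thm:main}(ii).

In particular, $\av{\tau_u+\rho_u}_Q\le C$ for all squares $Q\subset B_{rR}$ of side at least $1$. Part (iii) follows from this bound and Lemma \ref{lem:holes} below.\qed

\appendix
\section{Depletion of the density on small scales}\label{sec:holes}

\begin{lemma}[\textbf{States of bounded energy have holes}]\label{lem:holes}\mbox{}\\
Given $K,\eps>0$, there are $\ell\ge1$ and $h_0>0$ with the following property. Let $Q$ be a square of side $\ell$, and let $u$ be a state with $\av{\tau_u+\rho_u}_Q\le K$. Then for every $0<h\le h_0$ there is a square $q\subset Q$ of side $h$ with $\av{\rho_u}_q\le\eps$.
\end{lemma}

\begin{proof}
Fix $\ell$, and suppose that no $h_0$ works. Then there are $h_n\to0$ and states $u_n$ obeying the bound on $Q$, whose densities have mean larger than $\eps$ on all squares of side $h_n$ in $Q$. After a change of gauge on $Q$, the vector potential is $A_n=\bA[|u_n|^2\one_Q]$.

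The functions $|u_n|$ are bounded in $H^1(Q)$. Along a subsequence, $|u_n|^2$ thus converges in $L^4(Q)$ and $A_n$ converges uniformly. It follows that $u_n$ is bounded in $H^1(Q)$. A weak limit $u$ and the limit $A$ of $A_n$ satisfy
\[
\curl A=2\pi|u|^2,\qquad|u|^2\ge\eps\ \text{ a.e. in }Q,\qquad\int_Q|(\nabla+iA)u|^2\le K\ell^2 .
\]

The map $\omega=u/|u|$ belongs to $H^1(Q)$ and takes values in the unit circle. Hence $\curl\operatorname{Im}(\bar\omega\nabla\omega)=2\det D\omega=0$. The field $j=\operatorname{Im}(\bar\omega\nabla\omega)+A$ therefore has $\curl j\ge2\pi\eps$. It also has $\int_Q|j|^2\le K\ell^2/\eps$, since $|u|^2|j|^2\le|(\nabla+iA)u|^2$. Choose $0\le\chi\in C_c^\infty(Q)$ with $\int\chi\ge c\ell^2$ and $\|\nabla\chi\|_{L^2}\le C$. Then
\[
c\,\eps\ell^2\le\int_Q\chi\curl j\le\|\nabla\chi\|_{L^2}\|j\|_{L^2}\le C\ell\sqrt{K/\eps},
\]
with universal $c,C$. This is false if $\ell$ was chosen large enough.
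\end{proof}

\end{document}
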